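\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CD}{\mathcal D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak limits and periodic spectral problems]
{Weak limits and periodic spectral problems in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Shargorodsky and Sobolev: a periodic
second order elliptic operator in a simply connected planar waveguide, under
the Dirichlet, Neumann or third boundary condition, has purely absolutely
continuous spectrum. A variable metric, unbounded magnetic and electric
potentials and delta-potentials on curves are allowed, and the same argument
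covers the whole plane. The usual resolvent estimate at large complex
quasi-momentum is replaced by passage to a weak limit, which solves a
Cauchy--Riemann equation on a torus. No information on the boundary behaviour
of the isothermal coordinates is needed.
\end{abstract}

\maketitle

\section{Introduction}

A periodic elliptic operator of second order with reasonably regular
coefficients is expected to have no flat bands, and hence to be absolutely
continuous. L.~Thomas \cite{Th} proved this for $-\Delta+V$ by continuing the
Floquet fibres to complex values of the quasi-momentum. For the general
operator
\[
H=(D-a)\cdot G(D-a)+V,\qquad D=-i\nabla,
\]
his scheme is much harder to carry out, because even the magnetic term fails
to be a small perturbation when the quasi-momentum is large. For constant $G$
this obstacle was overcome by M.~Birman and T.~Suslina \cite{BS1,BS2} in
dimension two, and by A.~Sobolev \cite{So} in every dimension. For smooth
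variable $G$ the problem is still open in dimensions three and higher; see
\cite{FH} for a recent account.

Much more is known in dimension two. Smooth metrics were treated in
\cite{Mo}, isothermal coordinates were brought into the subject in
\cite{KL2}, and delta-potentials on periodic systems of curves were added in
\cite{BSS}. Periodic waveguides were studied in \cite{SW} and then, with
rougher coefficients and the third boundary condition, by E.~Shargorodsky and
A.~Sobolev \cite{SS} and by T.~Suslina and R.~Shterenberg \cite{SuSh}. The
assumptions on the boundary and on the coefficients were weakened further by
Shterenberg \cite{Sh1,Sh2}. For the whole plane L.~Danilov developed another
approach, based on periodic Dirac operators; see \cite{D1} and the survey in
the introduction to \cite{D2}.

Our purpose is to give a short proof of the main theorems of \cite{SS}. The
original proof for waveguides has two heavy parts. One is the resolvent
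estimate at large complex quasi-momentum for a magnetic operator with a
delta-potential, which is imported from \cite{BSS}. The other is an analysis,
of Kellogg--Warschawski type, of the straightening map near the boundary and
its corners. That analysis ensures that the transformed curves and
coefficients meet the hypotheses of the estimate. We use neither part.

The estimate is replaced by the following observation. At the quasi-momentum
$(\beta+i\tau,0)$ the symbol of the Laplacian degenerates near just two
frequencies, $(0,\pm\tau)$. Split a Bloch solution into its upper and lower
frequency halves, and shift these two frequencies to the origin. After
normalisation both halves are bounded in $H^{1/2}$. As $\tau\to\infty$, the
halves decouple and all terms of order zero disappear, delta-potentials
included. The weak limits therefore solve scalar Cauchy--Riemann equations on
the torus. For a suitable $\beta$ they must vanish, and this contradicts the
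normalisation.

This argument needs only that the perturbations be controlled by a compact
seminorm on $H^1$ which depends on the modulus of the function alone. That
property is checked in the original domain, and it survives any change of
variables which preserves $H^1$. Thus we never have to find out what happens
to the boundary or to the curves.

Several ingredients come from earlier work. The Cauchy--Riemann operator was
identified as the model near the zeros of the symbol by P.~Kuchment and
S.~Levendorski\u{\i} \cite{KL1,KL2}, who built a parametrix from it for
sufficiently smooth magnetic potentials. Removing all but a small part of the
potential by a gauge factor, as in Lemma \ref{cr:lem}, is a device of
\cite{So}. Norms weighted by the square root of the symbol are customary in
this subject and in inverse problems; see e.g.\ \cite{HT}. Our coordinates
are constructed essentially as in \cite{SS}, quasi-conformal maps were
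applied to a wide class of waveguides in \cite{Sh1}, and the doubling of the
strip is taken from \cite{SW,SS}. Our contribution is the limiting argument
of Section \ref{torus:sect} and the shortening of the whole proof that it
permits. No novelty is claimed for the statements of the main theorems.

We take for granted only classical facts: basic properties of Sobolev spaces,
the Floquet decomposition, analytic perturbation theory, and the Riemann
mapping theorem together with its measurable version.

The plan is as follows. Section \ref{main:sect} defines the operators and
states the results. Section \ref{prelim:sect} recalls Thomas's scheme and
states the central Theorem \ref{torus:thm}. The results are deduced from it in
Section \ref{iso:sect} for the plane and in Section \ref{guide:sect} for
waveguides. Theorem \ref{torus:thm} is proved in Section \ref{torus:sect},
and the coordinates are constructed in Section \ref{qc:sect}.

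\section{Main results}\label{main:sect}

\subsection{Notation}
We write $e_1,e_2$ for the standard basis of $\R^2$, and
$\xi\cdot\eta=\xi_1\eta_1+\xi_2\eta_2$ for the \emph{bilinear} product on
$\C^2$. The symbol $\|\cdot\|$ denotes the unweighted $L^2$-norm, and $C$
denotes positive constants.

\textsl{Lattices and domains.}
We consider two cases. In the case of the \emph{plane}, $\Omega=\R^2$ and
$\Gamma=(2\pi\Z)^2$. In the case of a \emph{waveguide}, $\Omega\subset\R^2$
is a simply connected domain and $\Gamma=2\pi\Z e_1$. In both cases we assume
that
\begin{equation}\label{cover:eq}
\Omega=\bigcup_{j=1}^n\bigcup_{\gamma\in\Gamma}(E_j+\gamma)
\end{equation}
with bounded Lipschitz domains $E_1,\dots,E_n$, not necessarily distinct. The
quotient $M=\Omega/\Gamma$ has finite area. Functions on $M$ are identified
with periodic functions on $\Omega$. The space $H^1(M)$ consists of those $u$
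for which $u,\nabla u\in L^2(M)$, and $H^1_0(M)$ is the closure of the set of
its compactly supported elements.

\textsl{Curves and traces.}
For each $j$ let $\ell_j\subset\overline{E_j}$ be a compact regular
$C^1$-smooth Jordan arc. The arcs may meet, overlap, or lie on
$\partial\Omega$. Traces on $\ell_j$ are always taken from $E_j$. Recall that
the embedding $H^1(E_j)\to L^t(E_j)$ and the trace map
$H^1(E_j)\to L^t(\ell_j)$ are compact for all $t<\infty$, and that the trace
of $|u|$ is the modulus of the trace of $u$.

\textsl{Weights and coefficients.}
Let $G$ be a symmetric $2\times2$ matrix function, $a$ a vector field, and
$\omega,V,\mu$ scalar functions on $M$, and let $\sigma_j$ be a function on
$\ell_j$. All of them are real and measurable. We assume that almost
everywhere
\begin{equation}\label{g:eq}
C^{-1}I\le G\le CI,\qquad \det G=1,\qquad C^{-1}\le\omega\le C,\qquad \mu>0,
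\end{equation}
and that for some $s>2$ and $r>1$
\begin{equation}\label{lp:eq}
a,\ \nabla\omega\in L^s(M),\qquad V,\ \mu\in L^r(M),\qquad
\sigma_j\in L^r(\ell_j).
\end{equation}
The operators act in $L^2(\Omega,\mu\,dx)$ and are defined by the form
\begin{align*}
h[u]={}&\int_\Omega\Bigl(\omega^2\,G(D-a)u\cdot\overline{(D-a)u}
+V|u|^2\Bigr)dx\\
&+\sum_{j=1}^n\sum_{\gamma\in\Gamma}
\int_{\ell_j}\sigma_j\,|u(\cdot+\gamma)|^2\,dS.
\end{align*}

\textsl{Compact seminorms.}
Call a seminorm on a Hilbert space \emph{compact} if it tends to zero along
every weakly null sequence. Such a seminorm is bounded. By \eqref{lp:eq} and
H\"older's inequality, the formula
\[
\rho_j(u)^2=\int_{E_j}\bigl(1+|a|^2+|\nabla\omega|^2+|V|+\mu\bigr)|u|^2dx
+\int_{\ell_j}|\sigma_j|\,|u|^2dS
\]
defines a compact seminorm on $H^1(E_j)$. Hence
$\rho=(\sum_j\rho_j^2)^{1/2}$ is a compact seminorm on $H^1(M)$. It satisfies
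$\rho(u)=\rho(|u|)$. We shall use the following form of Ehrling's inequality.

\begin{lem}\label{ehrling:lem}
Let $U$ be $E_j$ or $M$, and let $\nu$ be a compact seminorm on $H^1(U)$.
Then for every $\varepsilon>0$
\[
\nu(u)^2\le\varepsilon\|\nabla u\|^2+C_\varepsilon\int_U\mu|u|^2dx,
\qquad u\in H^1(U).
\]
\end{lem}

\begin{proof}
Adding the $L^2$-norm to $\nu$, we may assume that $\nu(u)\ge\|u\|$. If the
claim fails, there are $u_l$ with $\nu(u_l)=1$,
$\|\nabla u_l\|^2\le1/\varepsilon$ and $\int_U\mu|u_l|^2dx\to0$. This
sequence is bounded in $H^1(U)$, and its only weak limit point is $0$, as
$\mu>0$ a.e. Hence $\nu(u_l)\to0$, a contradiction.
\end{proof}

Apply the lemma and the boundedness of $\rho_j$ to the translates of
$u\in H^1(\Omega)$, and sum over $j$ and $\gamma$. The covering
\eqref{cover:eq} has finite multiplicity, so for large $C$ the quantity
$h[u]+C\int_\Omega\mu|u|^2dx$ is equivalent to $\|u\|^2_{H^1(\Omega)}$. Thus
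$h$ is closed and bounded below on $H^1(\Omega)$ and on $H^1_0(\Omega)$. In
the plane it defines a self-adjoint operator $H_F$. In a waveguide it defines
$H_N$ (form domain $H^1(\Omega)$) and $H_D$ (form domain $H^1_0(\Omega)$).
Arcs lying on $\partial\Omega$ produce the third boundary condition for
$H_N$.

\subsection{Results}

\begin{thm}\label{plane:thm}
Let $\Omega=\R^2$ and assume \eqref{g:eq}, \eqref{lp:eq}. Then $H_F$ has
purely absolutely continuous spectrum.
\end{thm}

\begin{thm}\label{guide:thm}
Let $\Omega$ be a simply connected waveguide of the form \eqref{cover:eq},
and assume \eqref{g:eq}, \eqref{lp:eq}. Then $H_D$ and $H_N$ have purely
absolutely continuous spectra.
\end{thm}

\begin{rem}
These statements contain the two main theorems of \cite{SS} (Theorems 2.6 and
2.9 of the 2001 preprint). There $\det G$ may be any positive constant, but a
constant factor can be moved from $G$ to $\omega^2$. The hypothesis
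$\omega,\,G\nabla\omega\in W^{1,q}$, $q>1$, made there gives
$\nabla\omega\in L^s(M)$ for some $s>2$, by the Sobolev embedding on each
$E_j$. The waveguides of \cite{SS} have the form \eqref{cover:eq} and lie
between two disjoint periodic Jordan curves, so they are simply connected.
The H\"older continuity of $G$ and the piecewise $C^{1+\alpha}$-smoothness of
$\partial\Omega$, which \cite{SS} requires for waveguides, play no role below.
\end{rem}

\section{Preliminary reductions}\label{prelim:sect}

From now on $H$ is any of $H_F,H_N,H_D$. We put $\CD=H^1_0(M)$ for $H_D$, and
$\CD=H^1(M)$ otherwise.

\subsection{Floquet decomposition}
The quasi-momentum $\varkappa$ ranges over $\R^2$ for the plane and over
$\R e_1$ for a waveguide. Set
\[
q[u,v]=\int_M Vu\bar v\,dx+\sum_j\int_{\ell_j}\sigma_j u\bar v\,dS,
\]
and let $H(\varkappa)$ be the operator in $L^2(M,\mu\,dx)$ with the form
\[
\int_M\omega^2\,G(D+\varkappa-a)u\cdot\overline{(D+\varkappa-a)u}\,dx+q[u,u],
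\qquad u\in\CD.
\]
This form is closed and bounded below by Lemma \ref{ehrling:lem}. Since
$\rho$ is compact, $\CD$ is compactly embedded in $L^2(M,\mu\,dx)$. So
$H(\varkappa)$ has discrete spectrum, and by the minimax principle its
ordered eigenvalues are continuous in $\varkappa$.

The Gelfand transform
$u\mapsto\sum_{\gamma\in\Gamma}e^{-i\varkappa\cdot(x+\gamma)}u(x+\gamma)$
identifies $H$ with the direct integral of the $H(\varkappa)$ over $[0,1)^2$
or $[0,1)e_1$. As usual, this follows from Parseval's identity in
$\varkappa$, applied to $u$, its gradient and its traces. The spectral
projections of $H$ are the direct integrals of those of $H(\varkappa)$; see
\cite[\S XIII.16]{RS}. Hence $H$ is absolutely continuous provided that, for
every Borel set $Z\subset\R$ of measure zero, the Borel set
\begin{equation}\label{bad:eq}
\{\varkappa:\ \operatorname{spec}H(\varkappa)\cap Z\ne\emptyset\}
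\end{equation}
has measure zero.

\subsection{Analytic families}
The next statement is contained in \cite{Ka}, Chapter VII: see Theorems 4.2
and 4.3, Theorem 3.9 with Remark 4.22, and Theorem 1.10.

\begin{prop}\label{kato:prop}
Let $t(k)$, $k\in\C$, be closed sectorial forms in a Hilbert space, with a
common dense and compactly embedded domain. Suppose that $t(k)$ is a
polynomial in $k$ and is symmetric for real $k$. Let $T(k)$ be the associated
operators. Then
\begin{itemize}
\item[(i)] the eigenvalues of $T(k)$, $k\in\R$, can be listed as a sequence
of real-analytic functions $\lambda_l(k)$;
\item[(ii)] a number which is an eigenvalue of $T(k)$ for all real $k$ is an
eigenvalue of $T(k)$ for all $k\in\C$.
\end{itemize}
\end{prop}

\subsection{The problem on the torus}
Constant eigenvalues will be ruled out by the following theorem. For real
$P\ne0$ and $Q$, let $\Lambda$ be the lattice generated by $(P,0)$ and
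$(Q,2\pi)$, and let $\T=\R^2/\Lambda$.

\begin{thm}\label{torus:thm}
Let $b,c:\T\to\C^2$ be measurable, and let $\nu$ be a compact seminorm on
$H^1(\T)$ such that
\begin{equation}\label{nu:eq}
\nu(v)=\nu(|v|),\qquad \|bv\|+\|cv\|\le\nu(v)\qquad\text{for all } v\in H^1.
\end{equation}
Then there is a $k\in\C$ for which no non-zero $w\in H^1(\T)$ satisfies
\begin{equation}\label{ineq:eq}
\Bigl|\int(D+ke_1+b)w\cdot\overline{(D+\bar ke_1+c)v}\;dy\Bigr|
\le\nu(w)\,\nu(v)
\end{equation}
for all $v\in H^1(\T)$. The integral is taken over $\T$.
\end{thm}

The proof is given in Section \ref{torus:sect}, which can be read
independently of the rest.

\section{Isothermal coordinates. Proof of Theorem \ref{plane:thm}}
\label{iso:sect}

\subsection{Change of variables}
Let $S=\R^2$ for the plane and $S=\R\times(0,\pi)$ for a waveguide. We write
$f'$ for the Jacobi matrix of a map $f$, and $J_f=\det f'$. The next theorem
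is proved in Section \ref{qc:sect}.

\begin{thm}\label{coord:thm}
There are real numbers $P\ne0$, $Q$ and a quasi-conformal homeomorphism
$f=(f_1,f_2)$ of $\Omega$ onto $S$ such that
\begin{gather}
f'\,G\,(f')^T=J_f\,I\quad\text{a.e.},\label{beltrami:eq}\\
f(x+2\pi e_1)=f(x)+(P,0),\label{period:eq}
\end{gather}
and, in the case of the plane, $f(x+2\pi e_2)=f(x)+(Q,2\pi)$.
\end{thm}

Thus $f$ induces a homeomorphism of $M$ onto $\tilde M$, where $\tilde M$ is
the torus $\T$ for the plane and the open cylinder $(\R/P\Z)\times(0,\pi)$ for
a waveguide. Recall that a quasi-conformal map and its inverse have a.e.\
positive Jacobians, preserve null sets and the class $H^1_{\rm loc}$, and obey
the chain rule and the change of variables formula
(\cite[Ch.~3]{AIM}, \cite[Ch.~5]{GR}).

For a function $u$ and a vector field $X$ on $M$ put
\[
\tilde u=u\circ f^{-1},\qquad
\tilde X=\bigl(((f')^T)^{-1}X\bigr)\circ f^{-1}.
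\]
This rule takes $\nabla u$ to $\nabla\tilde u$ and $\nabla f_j$ to $e_j$. By
\eqref{beltrami:eq}, it preserves square integrability of vector fields in
both directions, and
\begin{equation}\label{change:eq}
\int_M GX\cdot\overline Y\,dx=\int_{\tilde M}\tilde X\cdot\overline{\tilde Y}\,dy.
\end{equation}

\begin{lem}\label{sobolev:lem}
The map $u\mapsto\tilde u$ is an isomorphism of $H^1(M)$ onto
$H^1(\tilde M)$, and of $H^1_0(M)$ onto $H^1_0(\tilde M)$. The seminorms
$\|u\nabla f_j\|$, $j=1,2$, are compact on $H^1(M)$.
\end{lem}

\begin{proof}
On a bounded Lipschitz domain, an $H^1_{\rm loc}$-function with gradient in
$L^2$ is itself in $L^2$ (see \cite[\S1.1.11]{Ma}). Both $M$ and $\tilde M$
are covered by the projections of finitely many such domains. So on each of
them $H^1=\{u\in H^1_{\rm loc}:\nabla u\in L^2\}$, and by \eqref{change:eq}
our map is a bijection between the two spaces. Its graph is closed, because
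$f$ preserves null sets and $L^2$-convergent sequences have a.e.\ convergent
subsequences. Hence it is an isomorphism. It preserves compactness of
supports in both directions, so it maps $H^1_0$ onto $H^1_0$. Finally,
\eqref{change:eq} gives $\|u\nabla f_j\|\le C\|\tilde u\|$, and the embedding
$H^1(\tilde M)\subset L^2(\tilde M)$ is compact.
\end{proof}

\subsection{Transformation of the fibres}
Let $\tilde\CD$ be the image of $\CD$, that is, $H^1_0(\tilde M)$ or
$H^1(\tilde M)$.

\begin{lem}\label{reduction:lem}
Suppose that $H$ is not absolutely continuous. Then there are vector fields
$b,c$ on $\tilde M$ and a compact seminorm $\nu$ on $H^1(\tilde M)$,
satisfying \eqref{nu:eq}, with the following property. For every $k\in\C$
there is a non-zero $w\in\tilde\CD$ such that \eqref{ineq:eq}, with the
integral taken over $\tilde M$, holds for all $v\in\tilde\CD$.
\end{lem}

\begin{proof}
Let $k,m\in\R$, where $m=0$ for a waveguide. By Theorem \ref{coord:thm},
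\[
kf_1(x)+mf_2(x)=\varkappa\cdot x+\phi(x)
\]
with a real periodic function $\phi$. Here
$\varkappa=(kP/2\pi,\ kQ/2\pi+m)$ for the plane, and $\varkappa=(kP/2\pi,0)$
for a waveguide. By Lemma \ref{sobolev:lem}, multiplication by $e^{\pm i\phi}$
is bounded on $H^1(M)$. It preserves supports and moduli, so it maps $\CD$
onto itself and does not change $q[u,u]$. Therefore $H(\varkappa)$ is
unitarily equivalent to the operator $T_m(k)$ with the form
\[
t_m(k)[u,v]=\int_M\omega^2\,G(D+k\nabla f_1+X)u\cdot
\overline{(D+\bar k\nabla f_1+X)v}\,dx+q[u,v]
\]
on $\CD$, where $X=m\nabla f_2-a$.

This formula makes sense for all $k\in\C$ and is a polynomial in $k$. By
Lemmas \ref{ehrling:lem} and \ref{sobolev:lem}, the form $t_m(k)$ is a
perturbation of $\int_M\omega^2GDu\cdot\overline{Dv}\,dx$ with relative bound
zero. Hence it is closed and sectorial, and Proposition \ref{kato:prop}
applies for each fixed $m$.

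By assumption, the set \eqref{bad:eq} has positive measure for some null set
$Z$. By Fubini's theorem, there are an $m$ and an analytic eigenvalue
$\lambda_l$ of $T_m$ such that $\lambda_l^{-1}(Z)$ has positive measure. A
non-constant analytic function is a local diffeomorphism off a discrete set,
and so pulls back null sets to null sets. Thus $\lambda_l$ equals a constant
$\lambda$. By Proposition \ref{kato:prop}(ii), for every $k\in\C$ there is a
non-zero $u\in\CD$ with
\[
t_m(k)[u,v]=\lambda\int_M\mu u\bar v\,dx,\qquad v\in\CD.
\]

Replace $v$ here by $\omega^{-2}v$. This is allowed, since
$\|v\nabla\omega\|\le\rho(v)$ shows that $\omega^{-2}$ is a multiplier on
$\CD$. Also $\rho(\omega^{-2}v)\le C\rho(v)$, since
$\omega\in W^{1,s}(E_j)\subset C(\overline{E_j})$. With
$Y=X+2i\omega^{-1}\nabla\omega$ we have
$\omega^2(D+X)(\omega^{-2}v)=(D+Y)v$. Estimating the terms with $q$ and
$\lambda$ by the Cauchy--Schwarz inequality, we get
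\[
\Bigl|\int_M G(D+k\nabla f_1+X)u\cdot
\overline{(D+\bar k\nabla f_1+Y)v}\,dx\Bigr|\le C\rho(u)\rho(v),
\]
with $C$ independent of $k$. Now put
\[
w=\tilde u,\qquad b=\tilde X,\qquad c=\tilde Y,\qquad
\nu(\tilde v)=C_1\bigl(\rho(v)+\|\tilde v\|\bigr).
\]
The seminorm $\nu$ is compact by Lemma \ref{sobolev:lem}, and it depends only
on $|\tilde v|$. For large $C_1$, formula \eqref{change:eq} gives both
\eqref{ineq:eq} and the inequality in \eqref{nu:eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane:thm}]
Here $\tilde M=\T$ and $\tilde\CD=H^1(\T)$, so the conclusion of Lemma
\ref{reduction:lem} would contradict Theorem \ref{torus:thm}.
\end{proof}

\section{Proof of Theorem \ref{guide:thm}}\label{guide:sect}

Suppose that $H$ is not absolutely continuous, and take $b,c,\nu$ from Lemma
\ref{reduction:lem}. Regard $\tilde M$ as the upper half of the torus $\T$
with $Q=0$, and write $v^*(y_1,y_2)=v(y_1,-y_2)$. Extend $b$ and $c$ to $\T$
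so that their first components are even in $y_2$ and their second components
are odd. The seminorm
\[
\nu^\sharp(v)=\nu(v|_{\tilde M})+\nu(v^*|_{\tilde M})
\]
is compact on $H^1(\T)$ and satisfies \eqref{nu:eq} there.

Given $k\in\C$, take $w\ne0$ from Lemma \ref{reduction:lem} and extend it so
that $w^*=\pm w$, with the upper sign for $H_N$ and the lower sign for $H_D$.
Then $w\in H^1(\T)$. For every $v\in H^1(\T)$ the restriction of $v\pm v^*$
to $\tilde M$ lies in $\tilde\CD$; in the Dirichlet case this holds because
$v-v^*$ has zero trace at $y_2=0$ and $y_2=\pi$.

Denote by $B_U[w,v]$ the integral in \eqref{ineq:eq} taken over $U$. The
substitution $y_2\mapsto-y_2$ turns the integral over the lower half of $\T$
into $B_{\tilde M}[w^*,v^*]$. Consequently
\[
|B_\T[w,v]|=|B_{\tilde M}[w,v\pm v^*]|\le\nu^\sharp(w)\,\nu^\sharp(v),
\qquad v\in H^1(\T).
\]
As $k$ is arbitrary, this contradicts Theorem \ref{torus:thm}. \qed

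\section{Weak limits on the torus}\label{torus:sect}

In this section we prove Theorem \ref{torus:thm}. Rescaling $\nu$, we
normalise the measure on $\T$ to have total mass one. We write
$u=\sum_{\xi\in\Lambda^*}\hat u(\xi)e^{i\xi\cdot y}$, where $\Lambda^*$ is the
dual lattice, and
\[
\|u\|_{H^t}^2=\sum\langle\xi\rangle^{2t}|\hat u(\xi)|^2,\qquad
\langle\xi\rangle=(1+|\xi|^2)^{1/2}.
\]
Note that $e_2\in\Lambda^*$, and that $\xi_1\in(2\pi/P)\Z$ for all
$\xi\in\Lambda^*$. We use the compact embedding $H^{1/2}\subset L^2$, the
Sobolev embedding $H^{1/2}\subset L^4$ and its dual $L^{4/3}\subset H^{-1/2}$.
Put
\[
\theta_\pm=(i,\pm1),\qquad\text{so that}\quad\theta_\pm\cdot\theta_\pm=0
\quad\text{and}\quad|\theta_\pm\cdot\xi|=|\xi|\ \text{ for }\xi\in\R^2.
\]

\subsection{The limiting equation}

\begin{lem}\label{cr:lem}
Let $A\in L^2(\T)$ and let $\theta$ be $\theta_+$ or $\theta_-$. For all but
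countably many $\beta\in\R$, the equation
\[
\theta\cdot(D+\beta e_1)g+Ag=0
\]
has no non-zero solution $g\in H^{1/2}(\T)$.
\end{lem}

\begin{proof}
For all but countably many $\beta$, the function
$d(\xi)=\theta\cdot(\xi+\beta e_1)+\hat A(0)$ has no zeros on $\Lambda^*$.
For such $\beta$ we have $\langle\xi\rangle\le C|d(\xi)|$ on $\Lambda^*$.

Write $A=\hat A(0)+A_0+A_1$, where $A_0$ is a trigonometric polynomial with
mean zero and $\|A_1\|<\varepsilon$. There is a trigonometric polynomial
$\psi$ with $\theta\cdot D\psi=A_0$. If $g$ is a solution, then
$g_1=e^\psi g\in H^{1/2}$ satisfies $d(D)g_1=-A_1g_1$. Hence
\[
\|g_1\|_{H^{1/2}}\le C\|A_1g_1\|_{H^{-1/2}}\le C\|A_1g_1\|_{L^{4/3}}
\le C\varepsilon\|g_1\|_{L^4}\le C\varepsilon\|g_1\|_{H^{1/2}}.
\]
The constants do not depend on $\varepsilon$. Taking $\varepsilon$ small, we
get $g_1=0$, and so $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{torus:thm}}
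Taking $v=1$ in \eqref{nu:eq}, we see that $b,c\in L^2$. Fix a real
$\beta\notin(2\pi/P)\Z$ for which the conclusion of Lemma \ref{cr:lem} holds
for both pairs
\[
\theta=\theta_\pm,\qquad A=A_\pm:=\tfrac12\,\theta_\pm\cdot(b+\bar c).
\]
Let $k=\beta+i\tau$ with $\tau=1,2,\dots$, and suppose that for every $\tau$
there is a non-zero $w$ satisfying \eqref{ineq:eq}. We suppress the dependence
on $\tau$ in the notation. All limits are taken as $\tau\to\infty$, and
constants do not depend on $\tau$.

\smallskip
\underline{Step I. Splitting the frequencies.}
The symbol of the principal part of \eqref{ineq:eq} is
\[
p(\xi)=(\xi_1+k)^2+\xi_2^2
=\bigl(\xi_1+\beta+i(\tau-|\xi_2|)\bigr)\bigl(\xi_1+\beta+i(\tau+|\xi_2|)\bigr).
\]
Let $\xi=\eta\pm\tau e_2\in\Lambda^*$ with $\pm\xi_2\ge0$. The first factor
has modulus $|\eta+\beta e_1|\ge C^{-1}\langle\eta\rangle$. The modulus of the
second is at least $\tau$, and at least that of the first. Hence
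\begin{equation}\label{symbol:eq}
\tau\langle\eta\rangle+\langle\eta\rangle^2\le C|p(\xi)|.
\end{equation}
Put $\chi=e^{i\tau y_2}$ and decompose each $u\in H^1(\T)$ as
\[
u=\chi u_++\chi^{-1}u_-,
\]
where $\chi u_+$ is the part of the Fourier series of $u$ with $\xi_2\ge0$.
By \eqref{symbol:eq},
\begin{equation}\label{halves:eq}
\|u_\pm\|^2_{H^{1/2}}+\frac1\tau\|u_\pm\|_{H^1}^2\le C[u]^2,
\qquad\text{where}\quad
[u]^2:=\frac1\tau\sum_\xi|p(\xi)|\,|\hat u(\xi)|^2.
\end{equation}
We normalise the solutions by $[w]=1$.

\smallskip
\underline{Step II. The terms of order zero drop out.}
Let $u$ be a sequence in $H^1(\T)$ with $[u]=O(1)$. By \eqref{halves:eq}, the
functions $\tau^{-1/2}u_\pm$ are bounded in $H^1$ and tend to zero in $L^2$.
So they tend to zero weakly in $H^1$. Since $\nu$ is compact and ignores the
factors $\chi^{\pm1}$,
\begin{equation}\label{small:eq}
\|bu\|+\|cu\|\le\nu(u)\le\nu(u_+)+\nu(u_-)=o(\tau^{1/2}).
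\end{equation}
Next, $(D+ke_1)(\chi^{\pm1}u_\pm)=\chi^{\pm1}(\tau\theta_\pm+D+\beta e_1)u_\pm$.
By \eqref{halves:eq} this gives
\begin{equation}\label{grad:eq}
(D+ke_1)u=\tau\sum_\pm\theta_\pm\chi^{\pm1}u_\pm+O(\tau^{1/2})
\qquad\text{in }L^2.
\end{equation}
The same holds with $\bar k$ and $\bar\theta_\pm$ in place of $k$ and
$\theta_\pm$.

Now let $v$ be any sequence in $H^1(\T)$ with $[v]=O(1)$. The integral in
\eqref{ineq:eq} equals
\[
\sum_\xi p\,\hat w\,\overline{\hat v}
+\int(D+ke_1)w\cdot\overline{cv}
+\int bw\cdot\overline{(D+\bar ke_1)v}
+\int bw\cdot\overline{cv}.
\]
By \eqref{small:eq}, the last term and the right side of \eqref{ineq:eq} are
$o(\tau)$. Substitute \eqref{grad:eq} in the two middle terms. The remainders
contribute $O(\tau^{1/2})\,o(\tau^{1/2})$, again by \eqref{small:eq}. After
division by $\tau$ we obtain
\begin{equation}\label{limit:eq}
\frac1\tau\sum_\xi p\,\hat w\,\overline{\hat v}
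+\sum_{\alpha,\delta=\pm1}\int
(\theta_\alpha\cdot\bar c+\theta_\delta\cdot b)\,
\chi^{\alpha-\delta}\,w_\alpha\overline{v_\delta}\,dy\ \longrightarrow\ 0.
\end{equation}
We shall use this relation with two choices of $v$.

\smallskip
\underline{Step III. The weak limits vanish.}
By \eqref{halves:eq} we may pass to a subsequence along which $w_\pm\to g_\pm$
weakly in $H^{1/2}$, and hence strongly in $L^2$. Fix $\eta\in\Lambda^*$ and
a sign, and take $v=\chi^{\pm1}e^{i\eta\cdot y}$. For $\tau>|\eta_2|$ we have
$v_\pm=e^{i\eta\cdot y}$, $v_\mp=0$ and
$\hat w(\eta\pm\tau e_2)=\hat w_\pm(\eta)$. Moreover,
\[
p(\eta\pm\tau e_2)=2\tau\,\theta_\pm\cdot(\eta+\beta e_1)+|\eta+\beta e_1|^2,
\]
so that $[v]=O(1)$. In the term of \eqref{limit:eq} with $\alpha\ne\delta$,
the factor $e^{\mp2i\tau y_2}$ is integrated against a sequence which
converges in $L^1$. This term tends to zero by the Riemann--Lebesgue lemma.
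What remains in the limit is
\[
2\,\theta_\pm\cdot(\eta+\beta e_1)\,\hat g_\pm(\eta)
+2\int A_\pm g_\pm e^{-i\eta\cdot y}dy=0.
\]
Since $\eta$ is arbitrary, $\theta_\pm\cdot(D+\beta e_1)g_\pm+A_\pm g_\pm=0$.
By the choice of $\beta$ we have $g_\pm=0$. Thus $\|w_\pm\|\to0$.

\smallskip
\underline{Step IV. The contradiction.}
Define $v\in H^1(\T)$ by $\hat v=p\,|p|^{-1}\hat w$. Then $[v]=1$, and the
first term of \eqref{limit:eq} equals $[w]^2=1$. On the other hand, for any
$W\in L^2$ and $R>0$,
\[
\int|W w_\alpha v_\delta|\,dy\le R\,\|w_\alpha\|\,\|v_\delta\|
+\|W\mathbf 1_{\{|W|>R\}}\|\,\|w_\alpha\|_{L^4}\|v_\delta\|_{L^4}.
\]
The first summand tends to zero by Step III. By \eqref{halves:eq}, the second
is small for large $R$, uniformly in $\tau$. So all four integrals in
\eqref{limit:eq} tend to zero, and its left side tends to $1$. This
contradiction proves Theorem \ref{torus:thm}. \qed

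\section{Quasi-conformal maps}\label{qc:sect}

It remains to construct the coordinates. We identify $\R^2$ with $\C$.
Relation \eqref{beltrami:eq} is the matrix form of the Beltrami equation, and
the classical existence and uniqueness theorem for that equation reads as
follows (\cite[Ch.~V]{Ah}, \cite[Ch.~5]{AIM}).

\begin{prop}\label{beltrami:prop}
Let $G$ be a measurable real symmetric matrix function on $\R^2$ with
$C^{-1}I\le G\le CI$ and $\det G=1$. Then \eqref{beltrami:eq} has a solution
$F$ which is a quasi-conformal homeomorphism of $\C$ onto itself. On any
domain, the quasi-conformal homeomorphisms solving \eqref{beltrami:eq} are
exactly the maps $\Phi\circ F$ with $\Phi$ conformal.
\end{prop}

\begin{proof}[Proof of Theorem \ref{coord:thm}]
Extend $G$ by $I$ outside $\Omega$, and take $F$ from Proposition
\ref{beltrami:prop}. If $g$ is a quasi-conformal homeomorphism solving
\eqref{beltrami:eq} on $\Omega$, and $0\ne\gamma\in\Gamma$, then
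$g(\cdot+\gamma)$ is another one, with the same image. Hence
\begin{equation}\label{deck:eq}
g(x+\gamma)=\Phi_\gamma(g(x)),
\end{equation}
where $\Phi_\gamma$ is a conformal automorphism of $g(\Omega)$. It has no
fixed points, because $g$ is injective.

\smallskip
\textsl{The plane.}
Take $g=F$. An automorphism of $\C$ without fixed points is a translation, so
$F(x+2\pi e_j)=F(x)+z_j$ with $z_j\ne0$. If $z_2/z_1$ were real, the
continuous function $\operatorname{Im}(F/z_1)$ would be periodic and hence
bounded, although $F$ is onto. So we may put
$P=2\pi/\operatorname{Im}(z_2/z_1)$, and $f=PF/z_1$ has the required
properties.

\smallskip
\textsl{A waveguide.}
The domain $F(\Omega)$ is simply connected and is not all of $\C$. Composing
$F$ with a Riemann map, we get a solution $g$ which maps $\Omega$ onto the
upper half-plane. An automorphism of the half-plane without fixed points is
conjugate to $z\mapsto e^Pz$ or to $z\mapsto z+P$, with a real $P\ne0$. After
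composing $g$ with an automorphism, we may therefore assume that
$\Phi_{2\pi e_1}$ in \eqref{deck:eq} is one of these two maps. Put $f=\log g$
in the first case and $f=g$ in the second. Then $f$ satisfies
\eqref{beltrami:eq} and \eqref{period:eq}, and maps $\Omega$ onto
$\R\times(0,l)$, where $l=\pi$ or $l=\infty$ respectively.

A length--area argument excludes $l=\infty$. Let $\zeta\in H^1_{\rm loc}$ be
the first component of $f^{-1}$. Then $\zeta(y+Pe_1)=\zeta(y)+2\pi$, so by the
Cauchy--Schwarz inequality
\[
4\pi^2\le|P|\int_0^{|P|}|\nabla\zeta(y_1,y_2)|^2dy_1
\qquad\text{for a.e. } y_2\in(0,l).
\]
Integrate in $y_2$ and apply \eqref{change:eq} with $X=Y=e_1$. That formula
relies only on \eqref{beltrami:eq} and \eqref{period:eq}, so it is valid for
either value of $l$. We obtain
\[
4\pi^2\,l\le|P|\int_M Ge_1\cdot e_1\,dx<\infty.
\]
Thus $l=\pi$, and the proof is complete.
\end{proof}

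\end{document}
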